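\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amsthm,amssymb,parskip}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\df}{\mathrm d}
\newcommand{\1}{\mathbf 1}

\begin{document}

\title[Distributions of Posterior Statistics]{Distributions of Posterior Statistics beyond Means and Quantiles: A Universality Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simple inequalities describe which distributions of the posterior mean, or of a posterior quantile, an experiment can induce. Kolotilin and Wolitzky asked whether there is a similar description for the statistics in between. We show that in general there is none. For every convex power loss except those defining the mean and the quantiles, every polytope described by $m$ inequalities in $n$ auxiliary variables is an affine section of an implementable set with $O(mn)$ states and actions. The same holds for gerrymandering with heavy-tailed individual uncertainty, for the posterior mean under certain arbitrarily small misspecifications of the prior, and for the posterior mean of a two-dimensional state. In each case we deduce an unconditional lower bound that rules out closed-form tests of implementability. We also show that the Blackwell comparison of experiments on three states is P-complete.

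\noindent\emph{JEL Classification:} C61, D72, D82, D83
\end{abstract}

\maketitle

\section{Introduction}

Which distributions of a posterior statistic can be induced by an experiment? The answer determines what a persuader can achieve, which surveys of forecasts are consistent with Bayesian updating, and which seat--vote curves a gerrymanderer can produce. Two cases are well understood. For the mean, the implementable distributions are the mean-preserving contractions of the prior (Blackwell 1953; Strassen 1965). For a quantile, they are the distributions lying between two explicit bounds (Beno\^it and Dubra 2011; Yang and Zentefis 2024; Kolotilin and Wolitzky 2024).

Kolotilin and Wolitzky (2024) end their paper by asking whether either result has a useful analog for intermediate statistics. The leading examples are the $L^p$-means, which minimize the expectation of $|\theta-x|^p$ and run from the median at $p=1$ to the mean at $p=2$. Another example, which motivates their question, is the strength of an electoral district when voters face both aggregate and individual shocks.

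We give a negative answer. For every $p>1$ other than $2$, the implementable sets of the posterior $L^p$-mean are \emph{universal}: an arbitrary system of linear inequalities can be encoded in one of them, exactly, using a bounded number of states per coefficient. A characterization of these sets would therefore be a characterization of all solvable systems of linear inequalities. The same is true of expectiles, of gerrymandering with Student $t$ shocks, and of some smooth statistics arbitrarily close to the mean. It is also true of the mean itself once the state has two dimensions.

Universality lets us say precisely what cannot exist. The conditions for means and quantiles can be checked on $N$ points in $O(\log N)$ rounds of parallel arithmetic, as can any condition built from a bounded number of nested sums, products and maxima. A universal statistic requires at least order $N^{1/4}$ rounds. Moreover, deciding whether one experiment on three states is more informative than another is P-complete, although with two states it suffices to compare two curves.

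The idea of the proof is as follows. On the boundary of the implementable set, each action can be induced only at a few states, and the ways of rearranging an experiment without changing its distribution of actions obey the laws of a system of levers. We show that these levers can be assembled into a grid of crossing lines, that each crossing leaks an adjustable amount from one line to the other, and that the leaks can be tuned to reproduce any matrix.

The closest earlier work is that of Kolotilin, Corrao, and Wolitzky (2025), whose duality we use, and Doval, Eilat, Liu, and Zhou (2024). The latter give an implicit support-function characterization for general decision problems, and closed forms for special classes that include quadratic and absolute loss. Our results show that such closed forms do not extend to any other convex power loss.

\section{Implementable Distributions of Intermediate Statistics}

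This section defines universality and establishes it for three families of statistics.

Let $\Theta\subset\R$ be a non-degenerate interval. A \emph{statistic} is given by a continuous function $v(\theta,x)$ on $\Theta^2$ that is strictly decreasing in $x$, vanishes when $\theta=x$, and has a continuous derivative $v_\theta>0$ when $\theta\ne x$. Its value at a posterior $G$, which we call the \emph{action}, is the solution $x$ of $\int v(\theta,x)\,\df G(\theta)=0$. An \emph{experiment} is a distribution of posteriors that averages to the prior.

Let $F$ be a prior on a finite set $S$, and let $X$ be a finite set of actions. The \emph{size} of $(F,X)$ is $|S|+|X|$. Write $\HH(F,X)$ for the set of distributions on $X$ that some experiment induces. Pooling posteriors with the same action shows that $H\in\HH(F,X)$ iff there is an array $\pi\geq0$ on $S\times X$ that has marginals $F$ and $H$ and is \emph{obedient}:
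\[
\sum_{\theta\in S}\pi(\theta,x)v(\theta,x)=0\quad\text{for all }x\in X.
\]

A set $Z\subset\R^d$ is a \emph{section} of $\HH(F,X)$ if there is an injective affine map $z\mapsto H_z$, from $\R^d$ to the signed measures of mass one on $X$, such that
\[
H_z\in\HH(F,X)\iff z\in Z.
\]
A statistic is \emph{universal} if there is a constant $C$ such that every non-empty bounded set of the form
\begin{equation}\label{e:Z}
Z=\{z\in\R^d:\ Ay+Bz+b\geq0\text{ for some }y\in\R^n\},\qquad A\in\R^{m\times n},\ m,n\geq1,
\end{equation}
is a section of $\HH(F,X)$ for some pair $(F,X)$ of size at most $Cmn$. The statistic is held fixed here. Only the prior and the actions depend on $Z$.

Means and quantiles are not universal. For the mean, $H$ is implementable iff it has the same mean as $F$ and $\int(x-t)_+\df H\leq\int(\theta-t)_+\df F$ for all $t$. For the $\alpha$-quantile, with free selection among multiple quantiles, the condition on distribution functions is $(F(t)-\alpha)/(1-\alpha)\leq H(t)\leq F(t)/\alpha$. In both cases it suffices to check $t\in S\cup X$, so at size $N$ every section has $O(N)$ facets. But $\{z:\sum_i|z_i|\leq1\}$ has $2^d$ facets and has the form \eqref{e:Z} with $m=2d+1$ and $n=d$.

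The \emph{power statistic} with parameters $r>0$ and $\alpha\in(0,1)$ is given by
\[
v(\theta,x)=\alpha(\theta-x)_+^r-(1-\alpha)(x-\theta)_+^r.
\]
It is the optimal forecast under an asymmetric loss with exponent $r+1$, the standard family in tests of forecast rationality (Elliott, Komunjer, and Timmermann 2005). The case $\alpha=1/2$ gives the $L^{r+1}$-mean, the case $r=1$ gives the $\alpha$-expectile, and the limit $r=0$ gives the $\alpha$-quantile.

\begin{theorem}\label{t:main}
The following statistics are universal.
\begin{enumerate}
\item Every power statistic with $r>0$ and $(r,\alpha)\neq(1,1/2)$, on any interval $\Theta$.
\item The statistic $v(\theta,x)=Q(\theta-x)-Q(0)$ on $\Theta=\R$, where $Q$ is a distribution function with a positive $C^1$ density and $Q''/Q'\to0$ at $-\infty$ or at $+\infty$.
\item Every statistic with an interior point $x^\star$ such that $v$ is $C^3$ with $v_\theta>0$ near $(x^\star,x^\star)$, and, for $\theta$ near $x^\star$, the derivative $\partial_x(v_{\theta\theta}/v_\theta)(\theta,x^\star)$ is strictly positive on one side of $x^\star$ and strictly negative on the other.
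\end{enumerate}
\end{theorem}

Part (1) completes the picture for convex power losses: each defines a quantile, the mean, or a universal statistic. Part (2) is the gerrymandering model of Kolotilin and Wolitzky (2023) with heavy-tailed individual shocks, and covers every Student $t$ distribution.

Part (3) applies to heterogeneous priors, as in Alonso and C\^amara (2016). Suppose an agent's prior is proportional to $\df F/R$, where $R>0$ is a fixed smooth function. Her posterior mean is given by $v=(\theta-x)/R(\theta)$, which satisfies our assumptions on short intervals, and
\[
\partial_x\Big(\frac{v_{\theta\theta}}{v_\theta}\Big)=\frac{RR''}{(R-(\theta-x)R')^2}.
\]
Her posterior mean is thus universal whenever $R$ has a strict inflection point. An example is $R(\theta)=1+\varepsilon\theta^3$ on $[-1,1]$, for any small $\varepsilon>0$.

To see why the theorem holds, consider an expectile with $\beta=\alpha/(1-\alpha)>1$. Assign prices $p(\theta)$ to the states, so that the points $(\theta,p(\theta))$ form an increasing convex polygon. Two supporting lines with slopes $\sigma$ and $\beta\sigma$ meet at some action $x$. Complementary slackness says that, on the face of $\HH(F,X)$ defined by these prices, $x$ is induced only at the states that the two lines touch. A rearrangement of the experiment must preserve the probability of $x$ and the expected price given $x$. These are the force and torque equations of a lever.

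The slopes $\sigma,\beta\sigma,\beta^2\sigma,\dots$ produce a string of such levers, which we call a \emph{wire}. Nearby values of $\sigma$ produce parallel wires, and neighbouring wires can be linked by letting them share a state. We run $n$ lines of links across $m$ wires. When the links in a line have almost equal prices, a force passes along the line almost undisturbed, and the amount that leaks into each wire is nearly proportional to a price gap. Choosing the $mn$ gaps chooses the matrix $A$. For the mean, $\beta=1$ and the wires collapse.

Universality theorems are known for other structured linear programs, including two-commodity flows (Itai 1978; Ding, Kyng, and Zhang 2022) and three-way transportation polytopes (De Loera and Onn 2006). We borrow from this literature the strategy of encoding a system in a face. The difficulty here is that the coefficients all come from one fixed function $v$, evaluated at points on a line.

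\section{Implementable Distributions of Two-Dimensional Means}

This section keeps the mean and enlarges the state space. The definitions above apply unchanged with $\Theta=\R^2$ and $v(\theta,x)=\theta-x$. The set $\HH(F,X)$ then consists of the distributions on $X$ that lie below $F$ in the convex order.

\begin{theorem}\label{t:plane}
The mean of a two-dimensional state is universal.
\end{theorem}

The proof uses the same grid, with a plane truss in place of the levers. We arrange states along the bars so that rearrangements of the experiment correspond exactly to equilibrium stresses of the truss.

Finding a criterion for the multivariate convex order that is comparable to the one-dimensional criterion is a long-standing problem; see Gu\'eant (2026) for a recent account. Yang and Yang (2026) explain why sets of mean-preserving contractions lack the decomposable structure of sets of mean-preserving spreads. Theorem \ref{t:plane} shows that in the plane they are as complicated as arbitrary linear programs. That plane trusses can encode arithmetic is known in other forms (Kyng and Zhang 2017; Panina 2019).

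\section{Tests of Implementability}

This section derives limits on the form that a characterization can take.

Fix $(F,X)$. A \emph{test} is a circuit that decides whether a distribution $H$ on $X$ belongs to $\HH(F,X)$. Its inputs are the probabilities $H(\{x\})$ and arbitrary real constants. Each gate adds, subtracts, multiplies or divides two numbers (with $a/0=0$), or takes the sign of one number. Its \emph{depth} is the length of its longest path. The number of gates is unrestricted, and the circuit may depend on $v$, $F$ and $X$ in any way.

A sum, product, maximum or conjunction of $N$ terms has depth $O(\log N)$. So does any condition that nests a bounded number of such operations over states and actions. This is what we mean by a closed form, and it includes the conditions for means and quantiles.

\begin{theorem}\label{t:tests}
The following lower bounds hold.
\begin{enumerate}
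\item For each universal statistic there is $c>0$ such that, for arbitrarily large $N$, some pair $(F,X)$ of size at most $N$ has no test of depth less than $cN^{1/4}$.
\item For finitely supported rational data, each of the following problems is P-complete under logarithmic-space reductions: implementability for the $\alpha$-expectile, for any fixed rational $\alpha\neq1/2$; the convex order in the plane; and Blackwell dominance between two experiments on three states.
\end{enumerate}
\end{theorem}

Gopalan, Nisan, and Roughgarden (2015) introduced the use of complexity to rule out generalizations of a feasibility theorem, in their case Border's theorem. Their barrier involves many agents and assumes that the polynomial hierarchy does not collapse. Part (1) involves one agent and needs no unproved assumption. Its proof adapts an idea of Mulmuley (1999): a shallow circuit cannot follow a curve with too many breakpoints.

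Theorem \ref{t:main} does not cover every statistic. If we ask only for a short list of linear inequalities, however, there is a complete answer in the smooth case.

\begin{theorem}\label{t:facets}
Suppose that $v$ is $C^2$ with $v_\theta>0$ on $\Theta^2$. Then exactly one of the following holds.
\begin{enumerate}
\item We have $v(\theta,x)=c(x)(u(\theta)-u(x))$ with $c>0$ and $u$ increasing. The statistic is then a mean after relabelling the states, and every implementable set of size $N$ has $O(N)$ facets.
\item For every $n\geq2$, some implementable set of size $2n+2$ has at least $\binom{2n-2}{n-1}$ facets.
\end{enumerate}
\end{theorem}

The facets in case (2) correspond to the staircase patterns of specialization that are familiar from Ricardian trade and from transportation problems.

\section{Discussion}

In the gerrymandering model, a share $Q(\theta-\rho)$ of type-$\theta$ voters support a party when the aggregate shock is $\rho$, where $Q(0)=1/2$. The party wins a district iff $\rho$ is at most the district's action $x$. Hence $H([\rho,\infty))$ is its seat share, and $\HH(F,X)$ is a set of feasible seat curves. Without individual shocks, two bounds describe these curves. With Student $t$ shocks, no closed form does. With normal or logistic shocks, Theorem \ref{t:facets} shows that exponentially many linear inequalities can be needed.

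Our results have limits. Implementability is a linear program, so it can still be decided in polynomial time, and it still has dual characterizations that quantify over all price functions. Optimal experiments for particular objectives may also be simple, as Kolotilin, Corrao, and Wolitzky (2025) show. Our priors are finitely supported and built for the purpose, and in Theorem \ref{t:main}(2) their range grows with $n$. We therefore rule out closed forms that are valid for all priors, as those for means and quantiles are. We make no claim about any one fixed prior.

Finally, we do not claim universality when the density $Q'$ is log-concave. In that case the functions $v(\cdot,x)$ are ordered by curvature, and the chains used in our proof do not exist. It would be interesting to determine exactly which statistics are universal.

\section{Proofs}

We first normalize \eqref{e:Z}. Add a variable $y_0$, let $u=y_0+M\sum_{i\geq 1}y_i$ with $M>\max|A_{ji}|$, and replace the system by
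\[
Ay+u\1+Bz+b\geq0,\qquad -u\geq0.
\]
This leaves $Z$ unchanged and raises $m$ and $n$ by one. We may thus assume that \emph{$n\geq2$ and each row of $A$ is strictly positive or strictly negative}. Write $|A|$ for the matrix of absolute values.

\subsection{Two lemmas on linear systems}

A set $E\subset S\times X$ is a \emph{contact set} if there are functions $p$, $V$ and $\lambda$ such that
\begin{equation}\label{e:dual}
p(\theta)\geq V(x)+\lambda(x)\cdot v(\theta,x)\quad\text{on }S\times X,\quad\text{with equality exactly on }E.
\end{equation}
This is the dual constraint of Kolotilin, Corrao, and Wolitzky (2025). Arrays may now have negative entries. The \emph{column} of an action $x$ in an array $\pi$ is the signed measure $\pi(\cdot,x)$. A \emph{reshuffle} is an obedient array on $E$ whose two marginals are zero.

\begin{lemma}\label{l:face}
Let $E$ be a contact set, and let $e_1,\dots,e_m\in E$ be distinct. Suppose that:
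\begin{enumerate}
\item[(a)] some obedient probability array $\pi^0$ has support $E\setminus\{e_1,\dots,e_m\}$;
\item[(b)] for each $j$, some obedient array $\rho^j$ on $E$ has zero marginal on $S$ and satisfies $\rho^j(e_k)=\1\{k=j\}$;
\item[(c)] as $\xi$ ranges over the reshuffles, $(\xi(e_j))_j$ ranges over the column space of $DA$, for some positive diagonal matrix $D$.
\end{enumerate}
Then $Z$ is a section of $\HH(F,X)$, where $F$ is the marginal of $\pi^0$ on $S$.
\end{lemma}

\begin{proof}
For $\kappa>0$, let $H_z$ be the marginal on $X$ of
\[
\pi^z=\pi^0+\kappa\sum_jD_{jj}(Bz+b)_j\,\rho^j.
\]
For an obedient array $\pi$, the sum $\sum\pi\,(p-V-\lambda\cdot v)$ depends only on the marginals of $\pi$. It vanishes for $\pi^z$. By \eqref{e:dual}, every obedient $\pi\geq0$ with marginals $F$ and $H_z$ is therefore supported on $E$. Hence $H_z\in\HH(F,X)$ iff $\pi^z+\kappa\xi\geq0$ for some reshuffle $\xi$.

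By (a)--(c), this inequality can be satisfied at $e_1,\dots,e_m$ iff $z\in Z$. Choose such a reshuffle for each of the finitely many vertices of $Z$. For small $\kappa$ the inequality then holds on the rest of $E$ as well, because $\pi^0$ is positive there. By convexity, $H_z$ is implementable for all $z\in Z$. Finally, if $z\mapsto H_z$ were not injective, then $Z$ would contain a line.
\end{proof}

The next lemma describes the grid. For $1\leq i\leq n$ and $1\leq j\leq m$, fix numbers $\bar p_i$ and $q_{ij}$ and signs $\zeta_i\in\{\pm1\}$. Assume that the differences $q_{ij}-\bar p_i$ and, for $i\geq2$, $q_{i-1,j}-\bar p_i$ are non-zero, with signs that do not depend on $j$. Given $t\in\R^{n\times m}$, put
\[
p_{ij}=\bar p_i+\zeta_i(t_{i1}+\dots+t_{ij}),\qquad 0\leq j\leq m.
\]
Consider the following equations in $\R^2$, with scalar unknowns $y_{ij}$ and $w_{ij}$:
\begin{equation}\label{e:grid}
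y_{ij}(1,p_{ij})+w_{ij}(1,q_{ij})=y_{i,j-1}(1,p_{i,j-1})+w_{i-1,j}(1,q_{i-1,j}).
\end{equation}
Here $1\le i\le n$ and $1\le j\le m$, and the last term is absent when $i=1$. The \emph{output} of a solution is $(w_{n1},\dots,w_{nm})$.

\begin{lemma}\label{l:grid}
There are arbitrarily small $t$, with all entries positive, for which the set of outputs is the column space of $|A|$.
\end{lemma}

\begin{proof}
For small $t$, \eqref{e:grid} is equivalent to the recursion
\begin{equation}\label{e:rec}
w_{ij}=\frac{-\zeta_it_{ij}\,y_{i,j-1}+(q_{i-1,j}-p_{ij})w_{i-1,j}}{q_{ij}-p_{ij}},\qquad y_{ij}=y_{i,j-1}+w_{i-1,j}-w_{ij}.
\end{equation}
So $y=(y_{10},\dots,y_{n0})$ is free, and the output is $T(t)y$ for a matrix $T(t)$ that is analytic in $t$. At $t=0$ we have $w_{ij}=0$ and $y_{ij}=y_{i0}$. Differentiating \eqref{e:rec} there gives
\begin{equation}\label{e:T}
T(t)_{ji}=\gamma_{ij}t_{ij}+O(\|t\|^2),\qquad
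\gamma_{ij}=\frac{-\zeta_i}{q_{ij}-\bar p_i}\prod_{k=i+1}^n\frac{q_{k-1,j}-\bar p_k}{q_{kj}-\bar p_k}\neq0.
\end{equation}
By the inverse function theorem, for small $\eta>0$ the equations
\[
T(t)_{ji}=\eta\,\mathrm{sgn}(\gamma_{ij})\,|A_{ji}|
\]
have a solution with $t_{ij}=\eta|A_{ji}/\gamma_{ij}|+O(\eta^2)>0$. The sign of $\gamma_{ij}$ depends only on $i$. Each column of $T(t)$ is thus a non-zero multiple of the corresponding column of $|A|$.
\end{proof}

\subsection{Chains}

A \emph{curve} with action $x$ is a function $V+\lambda v(\cdot,x)$ with $\lambda>0$. A \emph{chain} of length $K$ consists of distinct interior states $\theta_0,\dots,\theta_K$ and curves $C_k=V_k+\lambda_kv(\cdot,x_k)$, $1\leq k\leq K$. The actions $x_k$ must be distinct, with $x_k$ strictly between $\theta_{k-1}$ and $\theta_k$, and we require $V_k\neq V_{k+1}$ and the following conditions.
\begin{enumerate}
\item[(C1)] The curves $C_k$ and $C_{k+1}$ have the same value and slope at $\theta_k$.
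\item[(C2)] The maximum $P_l=\max_kC_k(\theta_l)$ is attained exactly by those $k$ that belong to $\{l,l+1\}$.
\item[(C3)] For $\theta\in\{\theta_{k-1},\theta_k\}$, the ratio $v_\theta(\theta,x)/(v(\theta_k,x)-v(\theta_{k-1},x))$ is strictly monotone in $x$ near $x_k$.
\end{enumerate}
The states need not be listed in increasing order. The numbers $P_l$ are distinct, because $\max_kC_k$ is strictly increasing.

The next lemma splits a chain into $m+2$ parallel wires with freely chosen prices. Ties are allowed, and equal prices refer to the same state.

\begin{lemma}\label{l:wires}
Given a chain and $m$, there are signs $\epsilon_0,\dots,\epsilon_K$ such that the following holds for all small $\delta>0$. For each layer $l=0,\dots,K$, take any list of prices
\[
p^-_{l0},\ p^+_{l0},\ p^-_{l1},\ p^+_{l1},\ \dots,\ p^-_{l,m+1},\ p^+_{l,m+1}
\]
within $\delta$ of $P_l$, weakly increasing if $\epsilon_l=1$ and weakly decreasing if $\epsilon_l=-1$. Then there are distinct states $\theta(p)$, one for each listed value $p$, and curves $C_{kj}=V_{kj}+\lambda_{kj}v(\cdot,x_{kj})$ with distinct actions, for $1\le k\le K$ and $0\le j\le m+1$, such that
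\begin{equation}\label{e:contact}
C_{kj}(\theta(p))\leq p,\quad\text{with equality iff }p\in\{p^\pm_{k-1,j},\,p^\pm_{kj}\}.
\end{equation}
Moreover, $V_{kj}$ strictly separates $p^\pm_{k-1,j}$ from $p^\pm_{kj}$, and $V_{kj}\neq V_{k+1,j}$.
\end{lemma}

\begin{proof}
For $x$ near $x_k$, let $C_k^x$ be the curve with action $x$ through $(\theta_{k-1},P_{k-1})$ and $(\theta_k,P_k)$. By (C3), its slopes at these two points are continuous and strictly monotone in $x$. Choose $\bar x_{10}<\dots<\bar x_{1,m+1}$ close to $x_1$. By (C1), we can successively choose $\bar x_{k+1,j}$ close to $x_{k+1}$ so that the curves $\bar C_{kj}=C_k^{\bar x_{kj}}$ and $\bar C_{k+1,j}$ have the same slope at $\theta_k$.

Let $\sigma_{lj}>0$ be the resulting slope of wire $j$ at $\theta_l$. It is strictly monotone in $j$, and we let $\epsilon_l$ be the direction of monotonicity. If the initial choices are close enough to $x_1$, then all the $\bar x_{kj}$ are distinct, and each wire satisfies the strict inequalities in the definition of a chain.

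We now place the points $(\theta(p),p)$, layer by layer and in the order of each list. Below, $o(1)$ refers to $\delta\to0$ and is uniform over the lists. Start layer $l$ with $\theta(p^-_{l0})=\theta_l$. Once $p^-_{lj}$ has been placed, proceed as follows.
\begin{itemize}
\item If $l=0$, place $p^+_{0j}$ on the line of slope $\sigma_{0j}$ through the point of $p^-_{0j}$.
\item If $l\geq1$, choose a curve $C_{lj}$ through the points of $p^-_{l-1,j}$, $p^+_{l-1,j}$ and $p^-_{lj}$, with parameters within $o(1)$ of those of $\bar C_{lj}$. Place $p^+_{lj}$ on this curve.
\item In either case, if $j\le m$, place $p^-_{l,j+1}$ on the line of slope $(\sigma_{lj}+\sigma_{l,j+1})/2$ through the point of $p^+_{lj}$.
\end{itemize}
Inductively, the states of layer $l$ are $\theta_l+o(1)$, and the segment from $p^-_{lj}$ to $p^+_{lj}$ has slope $\sigma_{lj}+o(1)$ unless it is a single point.

To see that $C_{lj}$ exists, consider the curve with action $x$ through the points of $p^-_{l-1,j}$ and $p^-_{lj}$. If $p^+_{l-1,j}=p^-_{l-1,j}$, take $x=\bar x_{lj}$. Otherwise, we need its secant slope between $\theta(p^-_{l-1,j})$ and $\theta(p^+_{l-1,j})$ to equal a given number $\sigma_{l-1,j}+o(1)$. This secant slope converges, uniformly in $x$ near $\bar x_{lj}$, to the slope of $C_l^x$ at $\theta_{l-1}$. The limit is strictly monotone in $x$ and equals $\sigma_{l-1,j}$ at $\bar x_{lj}$. The intermediate value theorem gives a solution $x=\bar x_{lj}+o(1)$.

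It remains to check the strict inequalities in \eqref{e:contact}. For layers other than $k-1$ and $k$, they follow from (C2) and continuity. Now let $l\in\{k-1,k\}$. Read from left to right, the points of layer $l$ form a polygonal line. Its segments to the right of wire $j$'s points have slopes that exceed $\sigma_{lj}$ by a fixed margin, and its segments to the left have slopes that fall short by a fixed margin. The curve $C_{kj}$ passes through wire $j$'s points and has slope $\sigma_{lj}+o(1)$ throughout the layer. So it passes strictly below the other points. The last two claims hold by continuity, since $V_k=C_k(x_k)$ is strictly between $P_{k-1}$ and $P_k$.
\end{proof}

\begin{lemma}\label{l:chain}
A statistic that has chains of every length is universal.
\end{lemma}

\begin{proof}
Apply Lemma \ref{l:wires} to a chain of length $K=2n+1$. Choose lists with the following ties and no others.
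\begin{itemize}
\item In layer $0$ all prices equal $P_0$. In layer $K$ all prices equal $P_K$, and we put $q_{nj}=P_K$.
\item In layer $l=2i$, for $1\leq i<n$, we have $p^-_{lj}=p^+_{lj}=q_{ij}$ for $1\leq j\leq m$.
\item In layer $l=2i-1$, for $1\leq i\leq n$, we have $p^+_{lj}=p^-_{l,j+1}=p_{ij}$ for $0\leq j\leq m$. The two end prices of the list are $P_l\mp\epsilon_l\delta/2$.
\item In layer $2n$ there are no ties.
\end{itemize}
We fix the even layers first. We then take the $p_{ij}$ from Lemma \ref{l:grid}, with $\bar p_i=P_{2i-1}$ and $\zeta_i=\epsilon_{2i-1}$.

Let $S$ be the resulting set of states, and let $X$ consist of all the $x_{kj}$ except $x_{11},\dots,x_{1m}$. The size is $O(mn)$, and \eqref{e:contact} defines a contact set $E$. We verify the conditions of Lemma \ref{l:face}.

Identify each state with its price. Since $\lambda v=p-V$ on $E$, a column $\mu$ of $x_{kj}$ is obedient iff $\int(p-V_{kj})\,\df\mu=0$. Call a signed measure \emph{balanced} if it has zero mass and zero first moment. A reshuffle is then a family of balanced columns that sum to zero. We use one elementary fact: if two finite sets share two points, every balanced measure on their union is a sum of balanced measures on the two sets. This holds because any measure can be balanced by adding masses at two given points.

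\emph{Condition (c).} Group the actions as follows. The \emph{frame} consists of wires $0$ and $m+1$. For $1\leq i\leq n$ and $1\leq j\leq m$, \emph{cell} $(i,j)$ consists of $x_{2i,j}$, together with $x_{2i-1,j}$ if $i>1$, and $x_{Kj}$ if $i=n$. Consecutive actions in a cell share two states. So do consecutive actions on a frame wire, and the two frame wires share $P_0$ and $P_K$. Hence any balanced measure on the states of a cell, or of the frame, can be split into balanced columns for its actions.

Take a reshuffle and add up the columns in cell $(i,j)$. The sum vanishes in layer $2n$, where no state is shared between groups. Each $p_{ij}$ with $0<j<m$, and each $q_{ij}$ with $i<n$, belongs to exactly two cells and not to the frame. The cell sums can therefore be written consistently as
\begin{equation}\label{e:cell}
y_{ij}\delta_{p_{ij}}+w_{ij}\delta_{q_{ij}}-y_{i,j-1}\delta_{p_{i,j-1}}-w_{i-1,j}\delta_{q_{i-1,j}},
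\end{equation}
where $\delta_p$ is the unit mass at $p$ and the last term is absent for $i=1$. These measures are balanced iff \eqref{e:grid} holds.

Conversely, take a solution of \eqref{e:grid}. Split each measure \eqref{e:cell} among the actions of its cell. The total of these measures is balanced and is supported on the points $p_{i0}$, $p_{im}$ and $P_K$, all of which belong to the frame. Splitting its negative among the frame's actions yields a reshuffle.

For $1\le j\le m$, the column of $x_{Kj}$ is a balanced measure on the three points $p^-_{2n,j}$, $p^+_{2n,j}$ and $P_K$, with mass $w_{nj}$ at $P_K$. Since $P_K$ is not between the other two points, the other two masses are fixed non-zero multiples of $w_{nj}$ with opposite signs. Let $e_j$ be the entry whose multiple has the sign of row $j$ of $A$. Condition (c) now follows from Lemma \ref{l:grid}.

\emph{Condition (a).} After the $e_j$ are removed, each action still has contact states on both sides of it. It therefore has an obedient column that is positive on exactly those states. Normalizing gives $\pi^0$.

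\emph{Condition (b).} Let $x,x',x''$ be $x_{Kj},x_{K-1,j},x_{K-2,j}$, with constants $V,V',V''$. Let $\mu$ be the signed measure on $\{p^\pm_{K-1,j}\}$ with mass one and first moment $V$. Both of its entries are non-zero. Let $\mu''$ be the signed measure on $\{p^\pm_{K-2,j}\}$ with mass one and first moment $V''$. Give $x$, $x''$ and $x'$ the columns $c\mu$, $c''\mu''$ and $-c\mu-c''\mu''$. The marginal on $S$ is zero, and the array is obedient iff
\[
c(V-V')+c''(V''-V')=0.
\]
Choose $c$ to make the entry at $e_j$ equal to one. Since $V''\neq V'$, we can solve for $c''$.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{t:main}]
By Lemma \ref{l:chain}, it suffices to construct a chain of each length $K$. Given the states, the actions and one curve, (C1) determines all the curves. When the states are increasing, the actions and the $V_k$ are strictly increasing too, so only (C2) and (C3) need checking. Until (C2) is verified, $P_l$ denotes the value at $\theta_l$ of the adjacent curves. Reflecting states and actions preserves universality.

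\emph{Part (1).} By homogeneity we may work on $\R$ and rescale into $\Theta$ at the end. If $r=1$, assume by reflection that $\alpha>1/2$. Take $\theta_k=\theta_{k-1}+L_k$ and $x_k=\theta_{k-1}+sL_k$, with $L_k>0$ and $s\in(0,1)$. The slopes of $C_k$ at $\theta_{k-1}$ and $\theta_k$, divided by its secant slope between these states, are
\[
f_-(s)=\frac{r(1-\alpha)s^{r-1}}{\alpha(1-s)^r+(1-\alpha)s^r},\qquad
f_+(s)=\frac{r\alpha(1-s)^{r-1}}{\alpha(1-s)^r+(1-\alpha)s^r}.
\]
We have $f_-<1<f_+$ for $s$ near $1$ if $r<1$, for all $s$ if $r=1$, and for $s$ near $0$ if $r>1$. Both functions are analytic and non-constant, so we can fix such an $s$ at which both derivatives are non-zero. This gives (C3).

The inequalities $f_-<1<f_+$ also show that the points $(\theta_l,P_l)$ form a strictly convex polygon. Moreover, the tangent line to the adjacent curves at any one of these points passes strictly below all the others.

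Suppose $r\leq1$. Then $C_k$ is concave to the right of $\theta_k$, so it passes strictly below the points with $l>k$. Choose $L_1,L_2,\dots$ in this order, keeping the earlier curves fixed. As $L_k\to\infty$, the curve $C_k$ converges on bounded sets to its fixed tangent line at $\theta_{k-1}$. For large $L_k$ it therefore passes strictly below the points with $l<k-1$. This gives (C2).

If $r>1$, then $C_k$ is concave to the left of $\theta_{k-1}$. We build the chain from right to left instead, taking $L_k$ so large that $C_k$ is close to its tangent line at $\theta_k$ on all the later states.

\emph{Part (2).} By reflection, assume that $Q''/Q'\to0$ at $-\infty$. Fix $b>0$ with $Q''(b)\leq0$. For large $a$, let $\theta_k=k(a+b)$, $x_k=\theta_k-b$ and $\beta=Q'(b)/Q'(-a)$. Condition (C1) holds with $\lambda_k=\beta^k$, and then
\[
P_k-P_{k-1}=\beta^k\big(Q(b)-Q(-a)\big).
\]
As $a\to\infty$, we have $Q'(-a-u)/Q'(-a)\to1$ uniformly for bounded $u$. Hence
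\[
M=\frac{Q(-a)-Q(-2a-b)}{Q'(-a)}\to\infty,
\]
which also implies $Q'(-a)\to0$ and $\beta\to\infty$. For large $a$ we obtain (C2), because
\begin{align*}
C_k(\theta_l)&<P_k+\beta^k<P_{k+1}\leq P_l&&\text{if }l>k,\\
C_{k+1}(\theta_l)&\leq C_{k+1}(\theta_{k-1})=P_k-\beta^kQ'(b)M<P_k-2\beta^k<P_0\le P_l&&\text{if }l<k.
\end{align*}
The logarithmic derivatives of the ratios in (C3) at $x_k$ are
\[
\frac{Q'(b)-Q'(-a)}{Q(b)-Q(-a)}-\frac{Q''(u)}{Q'(u)},\qquad u\in\{-a,b\}.
\]
Both are positive for large $a$.

\emph{Part (3).} Here the chain alternates between the two sides of $x^\star$. Use $u=v(\theta,x^\star)$ as a local coordinate for the state, and let $g(u)=v_x(\theta,x^\star)$. Then $g(0)=-v_\theta(x^\star,x^\star)\neq0$, and $g''=\partial_x(v_{\theta\theta}/v_\theta)/v_\theta$ has opposite strict signs on the two sides of $0$. For a point $u_k$, put
\[
\Gamma_k(u)=g(u)-g(u_k)-g'(u_k)(u-u_k).
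\]
The number $\Gamma_k(0)$ has the sign of $g''(u_k)$. For fixed $u\neq0$, the limit of $\Gamma_k(u)$ as $u_k\to0$ has the sign of $g''(u)$. We can thus choose $u_K,u_{K-1},\dots,u_0$, small, alternating in sign and shrinking rapidly, so that $\Gamma_k(u_l)$ has the sign of $g''(u_k)$ for all $l<k$ and the opposite sign for $l=k+1$.

Next choose $c_1,\dots,c_{K-1}$ with $c_k\Gamma_k(u_{k+1})>0$. If $|c_k|$ grows fast enough, then
\begin{equation}\label{e:signs}
c_k\Gamma_k(u_l)<0\quad(l<k),\qquad\sum_{h=k}^{l-1}c_h\Gamma_h(u_l)>0\quad(l>k),
\end{equation}
and the actions $x_k=x^\star+\varepsilon(c_1+\dots+c_{k-1})$ are distinct. For small $\varepsilon>0$, each $x_k$ lies strictly between the states $\theta_{k-1}$ and $\theta_k$ with coordinates $u_{k-1}$ and $u_k$.

Start with $C_1=v(\cdot,x^\star)$. Since $v(\theta,x^\star+h)=u+hg(u)+O(h^2)$ in the $C^1$ norm, (C1) gives
\begin{align*}
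C_{k+1}-C_k&=\varepsilon c_k\Gamma_k+O(\varepsilon^2),\\
V_{k+1}-V_k&=\varepsilon c_k\big(u_kg'(u_k)-g(u_k)\big)+O(\varepsilon^2).
\end{align*}
For small $\varepsilon$, the first equation and \eqref{e:signs} give (C2). The second gives $V_{k+1}\neq V_k$, because $u_k$ is small and $g(0)\neq0$. Finally, the logarithmic derivatives of the ratios in (C3) at $x^\star$ are
\[
g'(u_l)-\frac{g(u_k)-g(u_{k-1})}{u_k-u_{k-1}},\qquad l\in\{k-1,k\}.
\]
These are non-zero because $\Gamma_{k-1}(u_k)$ and $\Gamma_k(u_{k-1})$ are non-zero. They remain non-zero at $x_k$ for small $\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:plane}]
\emph{The truss.} Place joints at the points $a_{ij}=i(1,2)+j(2,0)$, for $1\leq i\leq n+2$ and $-1\leq j\leq m+2$. Call a joint \emph{inner} if $i\leq n$ and $1\leq j\leq m$, and \emph{outer} otherwise. The lattice parallelograms with four outer corners form a U-shaped strip. Their sides and shorter diagonals are the bars of the \emph{frame}. For $1\leq i\leq n$, add the bars $a_{ij}a_{i,j+1}$ with $0\leq j\leq m$, and the bars $a_{ij}a_{i+1,j}$ with $1\leq j\leq m$.

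Apply Lemma \ref{l:grid} with $\bar p_i=0$, $q_{ij}=2$ and $\zeta_i=1$. For each $i\leq n$, and for $j=0,\dots,m$ in turn, slide $a_{i,j+1}$ in the direction $(1,2)$ until the bar $a_{ij}a_{i,j+1}$ has slope $p_{ij}$. The displacements can be made arbitrarily small, and the bars $a_{ij}a_{i+1,j}$ keep slope $2$.

A \emph{stress} assigns to each bar a force along it, acting with opposite signs on its ends, so that the forces at every joint sum to zero. At the inner joints these conditions are exactly \eqref{e:grid}, with force $w_{nj}(1,2)$ in the bar $a_{nj}a_{n+1,j}$.

Every solution of \eqref{e:grid} extends to a stress. Indeed, the loads that it puts on the outer joints have zero sum and zero total torque. The frame can be built from one bar by repeatedly attaching a joint with two non-parallel bars, so we can balance the joints in the reverse order. The loads left on the last two joints have zero sum and zero torque, and the last bar balances them.

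\emph{States and actions.} Call the joints and the midpoints of the bars \emph{sites}. For a bar, let $\nu$ be its direction vector rotated by a right angle. For each half $[c,c']$ of the bar, create the two states $(c+c')/2\pm\varsigma\nu$. Before the sliding, all sites lie in a triangular lattice with acute triangles, and each half-bar is an edge of this lattice. The midpoint of an edge is strictly closer to its ends than to any other lattice point. So, if $\varsigma>0$ and the displacements are below absolute constants, the sites nearest to the two states are exactly $c$ and $c'$.

Let $S$ be the set of states, and let $S_c$ be the set of states created for half-bars that end at $c$. Put
\[
\ell_c(\theta)=2c\cdot\theta-|c|^2,\qquad p=\max_c\ell_c.
\]
On $S$, we have $p=\ell_c$ exactly on $S_c$. Let $c_j$ be the midpoint of $a_{nj}a_{n+1,j}$, and let $s_j\in S_{c_j}$ be a state to be chosen below. Let $x_c$ be the average of the states in $S_c$, omitting $s_j$ when $c=c_j$. This average involves at least two half-bars, so $c$ is the unique site nearest to $x_c$. The $x_c$ are therefore distinct from each other and from the states.

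Let $X$ consist of the $x_c$ and of all the states. For $x_c$, choose $V$ and $\lambda$ so that the right side of \eqref{e:dual} is $\ell_c$. For a state $s$ created for $[c,c']$, the function $(\ell_c+\ell_{c'})/2$ touches $p$ at only two states, and we tilt it slightly so that it touches only at $s$. Hence
\[
E=\{(s,x_c):s\in S_c\}\cup\{(s,s):s\in S\}
\]
is a contact set, and the size is $O(mn)$. Put $e_j=(s_j,x_{c_j})$. Condition (a) of Lemma \ref{l:face} holds by the definition of $x_c$.

\emph{Reshuffles.} In a reshuffle, each column has zero mass and zero first moment. In particular, the columns of the actions $s\in S$ vanish. Consider the column of the midpoint of a bar. The component of its first moment along the bar vanishes, so it has zero mass on each of its two pairs of states. Its entries are thus $(\omega,-\omega)$ on one pair and $(-\omega,\omega)$ on the other, for some number $\omega$.

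The zero marginal on $S$ now determines the columns of the joints. Each bar contributes zero mass and opposite first moments $\pm2\varsigma\omega\nu$ to its two ends. After rotation by a right angle, the requirement that these moments cancel at every joint is the definition of a stress. So reshuffles correspond exactly to stresses.

The entries in the column of $c_j$ are fixed non-zero multiples of $w_{nj}$, and both signs occur. Choosing $s_j$ to match the sign of row $j$ of $A$ gives (c). For (b), give $c_j$ a column of the form just described, with entry one at $s_j$, and cancel its marginal on $S$ using the pairs $(s,s)$. Lemma \ref{l:face} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:tests}]
\emph{Part (1).} The regular $2^k$-gon has a description \eqref{e:Z} with $m,n=O(k)$ (Ben-Tal and Nemirovski 2001; Fiorini, Rothvo\ss, and Tiwary 2012). It is therefore a section of an implementable set of size at most $N=C'k^2$, for a constant $C'$. Suppose this set has a test of depth $\Delta$.

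A concentric circle with radius strictly between the inradius and the circumradius enters and leaves the polygon $2^k$ times. Parametrize it by a rational function $z(t)$. Compute $H_{z(t)}$, check that it is non-negative, and apply the test. This gives a circuit of depth $\Delta+O(\log k)$, with a single input $t$, whose output changes at least $2^k$ times.

By induction, a gate at depth $h$ computes a function that has at most $b_h$ breakpoints and is rational of degree at most $2^h$ between them, where
\[
b_0=0,\qquad b_{h+1}=2b_h+(2b_h+1)2^h.
\]
Indeed, new breakpoints arise only at isolated zeros of a divisor or of the argument of a sign gate. Thus $b_{h+1}+1\leq2^{h+2}(b_h+1)$, and $\log_2(b_h+1)=O(h^2)$. It follows that $\Delta+O(\log k)$ is at least a constant times $\sqrt k$. This proves the claim.

\emph{Part (2).} All three problems are linear programs with rational data, so they belong to P (Khachiyan 1979). For hardness, we reduce from the solvability of an integer system $Ay+b\geq0$ that includes the bounds $0\leq y_i\leq1$. This problem is P-complete (Dobkin, Lipton, and Reiss 1979; see Greenlaw, Hoover, and Ruzzo 1995). Let $L$ be the length of the input. Below, each \emph{tiny} number is $2^{-L^c}$ for a sufficiently large constant $c$, with the constants chosen in order of appearance.

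Normalize $A$ as at the start of this section. Because of the bounds, $Ay\geq0$ still holds only for $y=0$. Cramer's rule gives a tiny $\varepsilon$ with two properties. First, $\min_j(Ay)_j\leq-\varepsilon\|y\|$ for all $y$. Second, if the system is unsolvable, then $\min_j(Ay+b)_j\leq-2\varepsilon$ for all $y$. The first property bounds the solutions of all nearby systems by $2^{\mathrm{poly}(L)}$. Consequently, if $\|\tilde A-A\|$ is at most a tiny number, then
\begin{equation}\label{e:robust}
\tilde Ay+b+\varepsilon\1\geq0
\end{equation}
is solvable iff the original system is.

We can thus dispense with the inverse function theorem in Lemma \ref{l:grid}, and set $t_{ij}=\eta|A_{ji}/\gamma_{ij}|$ with $\eta$ tiny. The numbers $\bar p_i$ and $q_{ij}$ will be rationals of polynomial length. By \eqref{e:rec}, $T$ is then holomorphic and bounded by $2^{\mathrm{poly}(L)}$ on a complex polydisc of radius $2^{-\mathrm{poly}(L)}$. Cauchy's estimate bounds the remainder in \eqref{e:T} by $2^{\mathrm{poly}(L)}\eta^2$. So the outputs form the column space of $|\tilde A|$, for a matrix $\tilde A$ as above with the same signs as $A$. With this choice of $t$, the states and actions in the proof of Theorem \ref{t:plane} are explicit rationals.

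For expectiles we also need an explicit version of Lemma \ref{l:wires}. By reflection, let $\beta=\alpha/(1-\alpha)>1$. Take $P_l=l$, $\delta=1/4$, $\epsilon_l=1$, equally spaced distinct prices in the even layers, and
\[
\sigma_{lj}=\beta^l\Big(1+\frac{(\beta-1)j}{m+2}\Big).
\]
These slopes increase lexicographically in $(l,j)$. Concatenate the lists. Place the states so that the polygon through the points $(\theta(p),p)$ has slope $\sigma_{lj}$ from $p^-_{lj}$ to $p^+_{lj}$, and has the average of the two neighbouring $\sigma$'s as its slope on each remaining step. The polygon is convex, and its supporting line of slope $\sigma_{lj}$ touches exactly the states with prices $p^\pm_{lj}$.

Let $C_{kj}$ be the maximum of the supporting lines of slopes $\sigma_{k-1,j}$ and $\sigma_{kj}=\beta\sigma_{k-1,j}$. This is a curve with its kink at $(x_{kj},V_{kj})$. It satisfies \eqref{e:contact}, and $p^+_{k-1,j}<V_{kj}<p^-_{kj}$. If $\vartheta(\sigma)$ is a state at which the line of slope $\sigma$ supports the polygon, then
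\[
x_{kj}=\frac1{\beta-1}\int_1^\beta\vartheta(u\sigma_{k-1,j})\,\df u.
\]
The function $\vartheta$ is non-decreasing and jumps inside each range of integration. So the actions are distinct, and all conclusions of Lemma \ref{l:wires} hold. For $\pi^0$, give each available contact pair the weight $1/|v(\theta,x)|$ divided by the number of available states on the same side of $x$, and normalize.

In both cases, run the proof of Lemma \ref{l:face} on \eqref{e:robust}, with no parameter $z$. It yields a pair $(F,H)$ such that $H$ is implementable iff \eqref{e:robust} is solvable, provided that $\kappa$ is small. A tiny $\kappa$ suffices. Indeed, the required reshuffle solves a rational system of polynomial length, so it can be taken to have entries at most $2^{\mathrm{poly}(L)}$ if it exists. A tiny $\kappa$ also ensures that $H\geq0$.

All numbers in $(F,H)$ arise from the input through a bounded number of rounds of iterated sums, iterated products and quotients. These operations can be performed in logarithmic space (Hesse, Allender, and Barrington 2002). This settles the first two problems.

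Finally, in the plane, $F$ and $H$ have the same mean, because they are the marginals of an obedient array. A rational affine map sends their supports into the triangle of beliefs on three states, and their mean to the uniform belief. They then become the distributions of posteriors of two experiments. The first experiment dominates the second iff $H$ is below $F$ in the convex order (Blackwell 1953).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:facets}]
For interior points $a<x<\theta$, let $W(\theta,x)=1-v(\theta,x)/v(a,x)$. The cross-partial derivative of $\log W$ in $(\theta,x)$ vanishes iff
\[
\frac{v_{\theta x}(\theta,x)}{v_\theta(\theta,x)}=\frac{v_x(\theta,x)-v_x(a,x)}{v(\theta,x)-v(a,x)}.
\]
Suppose this holds for all such triples. Fix $x$ and consider the plane path $\theta\mapsto(v(\theta,x),v_x(\theta,x))$. Its tangent at any $\theta>x$ contains all of its points with $\theta<x$, so the path lies in a line. Thus $v_x=\beta(x)v+\gamma(x)$, with continuous coefficients. Solving this linear equation gives $v(\theta,x)=c(x)v(\theta,x_0)+d(x)$ with $c>0$. Since $v(x,x)=0$, we are in case (1).

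Otherwise, there are a state $a$, actions $x_1,\dots,x_n$ above it, and states $\theta_1,\dots,\theta_n$ above these, such that $L_{is}=\log W(\theta_s,x_i)$ is strictly supermodular. (Reverse the order of the actions if necessary.) Let $F$ put a small mass $f$ on each $\theta_s$ and the rest on $a$, and let $X=\{a,x_1,\dots,x_n\}$.

Obedience at $x_i$ determines $\pi(a,x_i)$ and gives $H(\{x_i\})=\sum_s\pi(\theta_s,x_i)W(\theta_s,x_i)$. The action $a$ is induced only at state $a$, and absorbs the rest of its mass. Hence $\HH(F,X)$ is affinely isomorphic to the Minkowski sum
\[
f\sum_s\mathrm{conv}\{W(\theta_s,x_i)\mathbf e_i:1\leq i\leq n\}\subset\R^n,
\]
where the $\mathbf e_i$ are the unit vectors.

For each sequence $1\leq s_1\leq\dots\leq s_{n-1}\leq n$, define $\phi_1=0$ and $\phi_{i+1}=\phi_i+L_{i,s_i}-L_{i+1,s_i}$. By strict supermodularity, $(\phi_{i+1}+L_{i+1,s})-(\phi_i+L_{is})$ has the sign of $s-s_i$. So the functional $h\mapsto\sum_ie^{\phi_i}h_i$ is maximized on summand $s_i$ at both vertex $i$ and vertex $i+1$. The resulting $n-1$ edge directions are independent, so the functional exposes a face of dimension $n-1$.

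Different sequences give non-proportional functionals. The polytope therefore has dimension $n$, and these faces are distinct facets. There are $\binom{2n-2}{n-1}$ sequences, which gives case (2).
\end{proof}

\section*{References}
\small

Alonso, R., and O. C\^amara (2016): ``Bayesian Persuasion with Heterogeneous Priors,'' \emph{Journal of Economic Theory}, 165, 672--706.

Beno\^it, J.-P., and J. Dubra (2011): ``Apparent Overconfidence,'' \emph{Econometrica}, 79, 1591--1625.

Ben-Tal, A., and A. Nemirovski (2001): ``On Polyhedral Approximations of the Second-Order Cone,'' \emph{Mathematics of Operations Research}, 26, 193--205.

Blackwell, D. (1953): ``Equivalent Comparisons of Experiments,'' \emph{Annals of Mathematical Statistics}, 24, 265--272.

De Loera, J. A., and S. Onn (2006): ``All Linear and Integer Programs Are Slim 3-Way Transportation Programs,'' \emph{SIAM Journal on Optimization}, 17, 806--821.

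Ding, M., R. Kyng, and P. Zhang (2022): ``Two-Commodity Flow Is Equivalent to Linear Programming under Nearly-Linear Time Reductions,'' arXiv:2201.11587.

Dobkin, D., R. J. Lipton, and S. Reiss (1979): ``Linear Programming Is Log-Space Hard for P,'' \emph{Information Processing Letters}, 8, 96--97.

Doval, L., R. Eilat, T. Liu, and Y. Zhou (2024): ``Revealed Information,'' arXiv:2411.13293.

Elliott, G., I. Komunjer, and A. Timmermann (2005): ``Estimation and Testing of Forecast Rationality under Flexible Loss,'' \emph{Review of Economic Studies}, 72, 1107--1125.

Fiorini, S., T. Rothvo\ss, and H. R. Tiwary (2012): ``Extended Formulations for Polygons,'' \emph{Discrete and Computational Geometry}, 48, 658--668.

Gopalan, P., N. Nisan, and T. Roughgarden (2015): ``Public Projects, Boolean Functions, and the Borders of Border's Theorem,'' \emph{ACM Conference on Economics and Computation}.

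Greenlaw, R., H. J. Hoover, and W. L. Ruzzo (1995): \emph{Limits to Parallel Computation: P-Completeness Theory}, Oxford University Press.

Gu\'eant, O. (2026): ``Convex Order Beyond Dimension One: Projection Tests, Counterexamples and Gaussian Mixtures,'' arXiv:2610.07404.

Hesse, W., E. Allender, and D. A. M. Barrington (2002): ``Uniform Constant-Depth Threshold Circuits for Division and Iterated Multiplication,'' \emph{Journal of Computer and System Sciences}, 65, 695--716.

Itai, A. (1978): ``Two-Commodity Flow,'' \emph{Journal of the ACM}, 25, 596--611.

Khachiyan, L. G. (1979): ``A Polynomial Algorithm in Linear Programming,'' \emph{Soviet Mathematics Doklady}, 20, 191--194.

Kolotilin, A., R. Corrao, and A. Wolitzky (2025): ``Persuasion and Matching: Optimal Productive Transport,'' \emph{Journal of Political Economy}, 133; arXiv:2311.02889.

Kolotilin, A., and A. Wolitzky (2023): ``The Economics of Partisan Gerrymandering,'' working paper.

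Kolotilin, A., and A. Wolitzky (2024): ``Distributions of Posterior Quantiles via Matching,'' arXiv:2402.17142.

Kyng, R., and P. Zhang (2017): ``Hardness Results for Structured Linear Systems,'' \emph{IEEE Symposium on Foundations of Computer Science}.

Mulmuley, K. (1999): ``Lower Bounds in a Parallel Model without Bit Operations,'' \emph{SIAM Journal on Computing}, 28, 1460--1509.

Panina, G. (2019): ``A Universality Theorem for Stressable Graphs in the Plane,'' arXiv:1902.07212.

Strassen, V. (1965): ``The Existence of Probability Measures with Given Marginals,'' \emph{Annals of Mathematical Statistics}, 36, 423--439.

Yang, F., and K. H. Yang (2026): ``Stochastic Optimization and Coupling,'' arXiv:2603.11448.

Yang, K. H., and A. K. Zentefis (2024): ``Monotone Function Intervals: Theory and Applications,'' \emph{American Economic Review}, 114, 2239--2270.

\end{document}
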